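# A Bound on High Energy String Collisions in a Compact Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when winding around a torus can remove the exponential suppression of hard string scattering. For $N$ strings at genus $G$ we prove an inequality between the worldsheet action and its gradient, valid at every point of the complexified moduli space. It forces the real part of the action at every saddle to be at least $(W_L+W_R)/(2G-2+N)$, where $W_{L,R}\ge 0$ are explicit functions of the left and right momenta. The coefficient is optimal for all $G$ and all even $N$. Since the inequality also holds away from saddles, it bounds amplitudes themselves. We prove such a bound for tree amplitudes with any number of strings, and for the one-loop four-point amplitude of type II strings on a circle. The power-law regime proposed by Mende turns out to contain no real momenta. We exhibit one that does.

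## 1. Introduction

Gross and Mende [1] argued that fixed-angle string scattering at genus $G$ is governed by a $(G+1)$-fold cover of the sphere. The amplitude then falls exponentially, with $1/(G+1)$ of the tree-level exponent. Mende [2] proposed that on a torus the left- and right-moving exponents can cancel, leaving a power law. He computed this for four strings at tree level, and assumed that the covers dominate at higher genus. The assumption is hard to test because, as Witten observed [3], saddles with winding generally need independent left and right moduli.

Lee and Yang [4] extended the tree-level calculation to excited states. With Takimi [5] they corrected that analysis and traced the four-point power laws to Regge behavior in the higher-dimensional space.

More is known without winding. Baccianti, Eberhardt and Mizera [6] found infinitely many complex one-loop saddles with the Gross–Mende exponent, and matched them to numerical data. Eberhardt and Mizera [7] then proved that, for four gravitons, covers exhaust the leading saddles at every genus. Tree amplitudes with more legs were studied numerically in [8]. A list of saddles does not by itself bound an integral over a noncompact space, however, since the contour may be obstructed at infinity.

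In this paper we allow any number of strings and any torus, and we control the action away from its saddles as well.

We set $\alpha'=2$ and use the mostly plus metric. String $i$ has real momenta $p_i^L,p_i^R$, taken incoming, with equal noncompact components. Each set sums to zero. At high energy and fixed oscillator level these vectors are null to leading order. For null momenta define

$$
W(p)=-\sum_{i<j}p_i\cdot p_j\,\log|p_i\cdot p_j|,\qquad
\mathcal E_*=\frac{W(p^L)+W(p^R)}{\chi},\qquad \chi=2G-2+N. \tag{1.1}
$$

For four strings $W=s\log s+t\log|t|+u\log|u|$. The same function governs Weinberg's soft graviton emission [9]. In four dimensions it is also the action of the Fairlie–Roberts saddle [10].

Our results are the following.

1. In every winding sector, and at every point of the complexified moduli space, the action obeys $\operatorname{Re}\mathcal E+\frac12\|d\mathcal E\|\ge\mathcal E_*$.
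2. Away from their poles, tree amplitudes for all $N$ decay with exponent at least $\mathcal E_*$. So does the one-loop four-point type II amplitude, on a circle or in ten flat dimensions.
3. $\mathcal E_*$ vanishes exactly when the left-moving and right-moving energy flows each emerge undeflected.

At stationary points with $N=4$ and no compactification, the first statement gives the dominance proved in [7]. We claim no novelty for that case.

Section 2 proves the inequality and Section 3 applies it to amplitudes. Section 4 works out the kinematics. Section 5 states what remains open.

## 2. Against the wind

### The function $W$

Write $p_i=E_i(1,\vec n_i)$, with $E_i<0$ for outgoing strings, and put $c_{ij}=\vec n_i\cdot\vec n_j$. Momentum conservation removes the terms $\log|E_i|$ from (1.1). For $|c|\le1$ we have

$$
(1-c)\log(1-c)=-c+\sum_{r\ge2}\frac{c^r}{r(r-1)} .
$$

The linear term also drops out by momentum conservation. Therefore

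$$
W=\frac12\sum_{i,j}E_iE_j(1-c_{ij})\log(1-c_{ij})
=\frac12\sum_{r\ge2}\frac{|M_r|^2}{r(r-1)}\ge0,\qquad
M_r=\sum_iE_i\,\vec n_i^{\otimes r}. \tag{2.1}
$$

### An inequality for one chirality

Let $\Sigma$ be a compact connected Riemann surface of genus $G$. Let $P^\mu$ be a meromorphic one-form whose only poles are simple poles at $z_1,\dots,z_N$, with real null residues $p_i^\mu$. Its other periods are arbitrary complex vectors. Define

$$
\langle\alpha,\beta\rangle=\frac{i}{8\pi}\int\alpha^\mu\wedge\bar\beta_\mu,\qquad
a(P)=\langle P,P\rangle=\frac1{4\pi}\int P\cdot\bar P\,d^2z,\qquad
b(P)=\frac1{4\pi}\int|P\cdot P|\,d^2z,
$$

where $d^2z=d\operatorname{Re}z\,d\operatorname{Im}z$. The last two integrals converge because $p_i^2=0$.

**Lemma.** *Every such form satisfies*

$$
a(P)+b(P)\ge W(p)/\chi . \tag{2.2}
$$

*Proof.* Any complex vector in Minkowski space obeys

$$
v\cdot\bar v\ge-|v\cdot v|. \tag{2.3}
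$$

To see this, choose the phase of $v=x+iy$ so that $v\cdot v\ge0$. Then $x\cdot y=0$ and $x^2\ge y^2$. Two timelike vectors cannot be orthogonal, so $x^2\ge0$. Hence $v\cdot\bar v+|v\cdot v|=2x^2\ge0$.

This settles the case $W=0$, so assume $W>0$. We discard punctures with $p_i=0$, which only lowers $\chi$. The remaining momenta are not all parallel, so each has a nonzero product with some other one.

Consider

$$
F(z,w)=P(z)\cdot P(w)
$$

on $\Sigma\times\Sigma$. In each variable it is a holomorphic section of the line bundle $K_\Sigma(z_1+\dots+z_N)$, of degree $\chi$. It is not identically zero, since $F(z_i,z_j)=p_i\cdot p_j$.

Remove from its zero divisor all components on which $z$ or $w$ is constant. Let $C$ be the disjoint union of the normalizations of the other components, repeated according to multiplicity. Since $F$ is symmetric, the two projections $C\to\Sigma$ have the same degree $n\le\chi$. Let $\alpha=P(z)$ and $\beta=P(w)$ be the two pullbacks of $P$ to $C$. Then

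$$
\alpha\cdot\beta=0,\qquad \langle\alpha,\alpha\rangle_C=\langle\beta,\beta\rangle_C=n\,a(P). \tag{2.4}
$$

We claim that $\langle\beta,\alpha\rangle_C=W$. This integral converges absolutely. Indeed, a common pole of $\alpha$ and $\beta$ lies over a point $(z_i,z_j)$ with $p_i\cdot p_j=0$, so the leading singularity cancels.

For generic $z$, let $w_1(z),\dots,w_n(z)$ be the points of $C$ above $z$. Apply the residue theorem in $w$ to the one-form $P(w)\,\partial_z\log F(z,w)$. Each $w_k$ contributes $-P(w_k)w_k'(z)$, and each $z_i$ contributes $p_i\,\partial_z\log(p_i\cdot P(z))$. Thus

$$
\sum_{k=1}^nP(w_k)\,dw_k=\sum_ip_i\,d\log f_i,\qquad f_i=\frac{p_i\cdot P}{P^0}. \tag{2.5}
$$

The denominator makes $f_i$ a meromorphic function. It does not affect the sum, because $\sum p_i=0$.

Put $\eta_i=p_i\cdot P$. This form has a pole at $z_j$ only if $p_i\cdot p_j\ne0$, and there $f_i=p_i\cdot p_j/E_j$ is finite and nonzero. Since $d\log f_i\wedge\bar\eta_i=d(\log|f_i|^2\,\bar\eta_i)$, Stokes' theorem gives

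$$
\int_\Sigma d\log f_i\wedge\bar\eta_i=2\pi i\sum_jp_i\cdot p_j\,\log\Big|\frac{p_i\cdot p_j}{E_j}\Big|^2 .
$$

A circle of radius $\delta$ around a zero or pole of $f_i$ contributes only $O(\delta\log\delta)$. Now sum over $i$ and use (2.5). The terms in $E_j$ cancel, leaving

$$
\langle\beta,\alpha\rangle_C=-\frac12\sum_{i,j}p_i\cdot p_j\log|p_i\cdot p_j|=W .
$$

Finally, apply (2.3) to $v=\alpha-\beta$. By (2.4), $|v\cdot v|\le|\alpha\cdot\alpha|+|\beta\cdot\beta|$. Integration over $C$ gives

$$
2n\,a(P)-2W\ge-2n\,b(P).
$$

Since $W>0$ and $n\le\chi$, this proves (2.2). ∎

### The string action

Let $m$ be a point of the Teichmüller space $\mathcal T_{G,N}$. Write $\omega_I$ for its normalized holomorphic differentials, $\Omega$ for its period matrix and $E(z,w)$ for its prime form. At fixed loop momenta $\ell_I$ the left-movers contribute $e^{-\Phi}$ to the integrand [11], where

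$$
\Phi(m,\ell;p)=-\sum_{i<j}p_i\cdot p_j\log E(z_i,z_j)-i\pi\,\ell\cdot\Omega\ell-2\pi i\,\ell\cdot Z,\qquad
Z_I=\sum_ip_i\int^{z_i}\omega_I .
$$

The associated momentum current is

$$
P=\sum_ip_i\,d_z\log E(z,z_i)+2\pi i\,\ell_I\omega_I .
$$

The right-movers live on an independent surface $m'$. The loop momenta $\ell^L,\ell^R$ have equal noncompact parts, and their compact parts run over the momentum–winding lattice.

Poisson resummation of the Kaluza–Klein momenta gives a sum over *sectors*, labelled by the windings around the $2G$ cycles. Each sector is a Gaussian integral, at fixed real $\ell^L-\ell^R$, with action

$$
\mathcal E=\Phi(m,\ell^L;p^L)+\overline{\Phi(m',\overline{\ell^R};p^R)}+2\pi i\lambda(\ell). \tag{2.6}
$$

Here $\lambda$ is affine with real coefficients. A constant $B$-field changes only its constant term. The matrix $\Omega-\overline{\Omega'}$ has positive imaginary part, so there is a unique stationary value of $\ell$, in general complex. From now on $\mathcal E(m,m')$ means the action at that value.

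We write $\|d\mathcal E\|$ for the sum of the Teichmüller norms of the left and right differentials of $\mathcal E$. This norm is dual to the supremum norm on Beltrami differentials.

**Theorem 1.** *For every torus, every sector and all $m,m'\in\mathcal T_{G,N}$,*

$$
\operatorname{Re}\mathcal E+\tfrac12\|d\mathcal E\|\ \ge\ \mathcal E_* . \tag{2.7}
$$

*In particular, $\operatorname{Re}\mathcal E\ge\mathcal E_*$ at every real or complex saddle.*

*Proof.* Put $Y=\operatorname{Im}\Omega$ and $\ell_0=-Y^{-1}\operatorname{Im}Z$. Introduce the Green function

$$
g(z,w)=-\log|E(z,w)|^2+2\pi\Big(\operatorname{Im}\int_w^z\omega\Big)Y^{-1}\Big(\operatorname{Im}\int_w^z\omega\Big),
$$

and set $a_0=\frac12\sum_{i<j}p_i\cdot p_j\,g(z_i,z_j)$.

At $\ell=\ell_0$ the current is $P=\partial u$, with $u=-\sum p_i\,g(z,z_i)$ real. Stokes' theorem shows that $\langle\partial u,\partial u\rangle=a_0$, and that $\partial u$ is orthogonal to all holomorphic forms. Using $i\int\omega_I\wedge\bar\omega_J=2Y_{IJ}$, we find for any complex $\ell$

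$$
a(P)=a_0+\pi(\ell-\ell_0)\cdot Y(\bar\ell-\ell_0). \tag{2.8}
$$

For real $\ell$ this equals $\operatorname{Re}\Phi$, by completing the square.

For complex $\ell$, let $D$ be the derivative along the vector $i\operatorname{Im}\ell$. Since $\Phi$ is quadratic,

$$
\Phi(\operatorname{Re}\ell)=\Phi(\ell)-D\Phi(\ell)+i\pi\operatorname{Im}\ell\cdot\Omega\operatorname{Im}\ell .
$$

Taking real parts and comparing with (2.8) gives $\operatorname{Re}(\Phi-D\Phi)=a(P)$. The same holds for the right-movers. The last term of (2.6) contributes nothing to $\operatorname{Re}(\mathcal E-D\mathcal E)$.

Because $\ell^L-\ell^R$ is real, $D$ is a derivative along the complexified integration variables. It therefore annihilates $\mathcal E$ at the stationary point, and

$$
\operatorname{Re}\mathcal E=a(P_L)+a(P_R). \tag{2.9}
$$

Here $P_R$ is the current on $m'$ with loop momenta $\overline{\ell^R}$.

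Stationarity also allows us to differentiate in the moduli at fixed $\ell$. The Rauch variational formulas [12] give, for a Beltrami differential $\mu$,

$$
\delta_\mu\Phi=\frac1{2\pi}\int\mu\,P\cdot P\,d^2z .
$$

This is the usual statement that the stress tensor generates changes of moduli. The quadratic differential $P\cdot P$ has at most simple poles, and the Teichmüller norm of such a covector is its $L^1$ norm. Hence $\|d\mathcal E\|=2b(P_L)+2b(P_R)$. Adding (2.2) for the two chiralities proves (2.7). ∎

### Sharpness

The denominator $\chi$ cannot be lowered for any $G$ and any even $N\ge4$. Let $P_0$ be the current of the four-point saddle on the sphere. It satisfies $P_0\cdot P_0=0$ and $a(P_0)=W_0/2$, where $W_0$ is the value of $W$ for its four momenta [1].

Take a cover $\varphi$ of degree $n=\chi/2$, with monodromies $\gamma,\gamma^{-1},\gamma',\gamma'^{-1}$ at the four punctures. Choose $\gamma$ to be an $n$-cycle and $\gamma'$ to have $N/2-1$ cycles. The cover is connected, with $N$ punctures and genus $G$.

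The form $P=\varphi^*P_0$ has $a(P)=nW_0/2$. Its moments $M_r$ are $n$ times those of $P_0$, so $W=n^2W_0$ and $a(P)=W/\chi$. Use the same monodromies for both chiralities. The left and right periods are then the same integer combinations of the original momenta, so the pair is a saddle in the corresponding sector. It has $\operatorname{Re}\mathcal E=\mathcal E_*$.

For $N=4$ these are Gross–Mende curves. No saddle with winding is less suppressed. This is the dominance assumed in [2], here established for real momenta.

## 3. From the action to the amplitude

Teichmüller space carries a complete Kähler metric that is invariant under the mapping class group, has bounded geometry, and is uniformly comparable to the Teichmüller metric. The Kähler–Einstein metric is one such [13]. We use it for all gradients, distances and volumes.

Suppose a smooth function $h$ obeys $h+c|\nabla h|\ge h_*$. Follow the flow of

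$$
V=\frac{\nabla h}{\sqrt{1+|\nabla h|^2}} . \tag{3.1}
$$

The flow exists for all time and never decreases $h$. While $h\le h_*-\epsilon$ we have $|\nabla h|\ge\epsilon/c$, so $h$ increases at a rate at least $\delta(\epsilon)>0$. Thus every point with $h\ge-h_0$ reaches the region $h\ge h_*-\epsilon$ within the time

$$
\varrho=(h_*+h_0)/\delta, \tag{3.2}
$$

and moves a distance at most $\varrho$. This is the familiar steepest-descent deformation. The inequality guarantees that it cannot stall, either at a saddle or at infinity.

### Tree level

Let $k_i^{L,R}$ be the exact on-shell momenta of $N$ bosonic strings. To remove the resonance poles, define

$$
\Delta=\prod_J\sin(\pi k_J^2/2),\qquad k_J=\sum_{i\in J}k_i^L .
$$

The product runs over divisions of the strings into two groups of at least two. Using $k^R$ instead changes $\Delta$ at most by a sign.

**Theorem 2.** *Consider any sequence of real on-shell configurations with $k_i^{L,R}/\Lambda\to p_i^{L,R}$ as $\Lambda\to\infty$. Keep the oscillator levels fixed and the polarizations polynomially bounded. Then the tree amplitude satisfies*

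$$
\limsup_{\Lambda\to\infty}\ \Lambda^{-2}\log|\Delta^2\mathcal A_0|\le-\frac{W(p^L)+W(p^R)}{N-2}. \tag{3.3}
$$

*Proof.* We use two known facts. First, the KLT relations [14] hold with winding. They express $\mathcal A_0$ as a finite sum of products $I_LI_R$, with coefficients polynomially bounded for real momenta. Each factor is the analytic continuation of an ordered real integral

$$
I=\int\prod_{i<j}|z_i-z_j|^{k_i\cdot k_j}\;r(z)\,d^{N-3}z,
$$

where $r$ is a fixed monomial in the $(z_i-z_j)^{\pm1}$.

Second, $I$ equals an integral over a compact generalized Pochhammer contour [8]. The cells of this contour do not depend on the momenta. Their coefficients are phases times products of $(1-e^{-i\pi k_J^2})^{-1}$ over distinct channels. Multiplication by $\Delta$ makes all these coefficients bounded.

Now take $h=-\sum_{i<j}p_i\cdot p_j\log|z_i-z_j|$. This equals $a(P)$, and $|\nabla h|$ is comparable to $b(P)$. By the Lemma, the flow (3.1) applies with $h_*=W/(N-2)$. In finite time it carries the whole contour into the region $h\ge h_*-\epsilon$. The integral is unchanged, by Cauchy's theorem.

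The new contour is compact and independent of $\Lambda$. On it the integrand has modulus $\exp(-\Lambda^2h+o(\Lambda^2))$, uniformly. Hence

$$
|\Delta I|\le\exp\big(-\Lambda^2(h_*-\epsilon)+o(\Lambda^2)\big).
$$

Multiply the left and right estimates and let $\epsilon\to0$. ∎

We did not assume generic momenta or isolated saddles.

### One loop

Consider type II strings on a circle of fixed radius $R$. Take four lowest-level NS–NS states, each carrying momentum or winding. Their momenta $p_i^{L,R}$ are exactly null. Up to a polynomial kinematic factor, the amplitude is

$$
\mathcal A_1=\int_\Gamma d\tau\,d\tilde\tau\prod_{j=1}^3dz_j\,d\tilde z_j\int d^9\ell\sum_{n,w}e^{-\Phi_L-\overline{\Phi_R}} . \tag{3.4}
$$

Tildes denote the complex conjugates of the coordinates of $m'$. The integers $n,w$ are the momentum and winding numbers in the loop.

The contour $\Gamma$ is defined by Witten's $i\varepsilon$ prescription [15]. Consider a tube that lies in the loop or cuts off two punctures. The disc $|\zeta|\le\zeta_0$ of its plumbing parameter is replaced by

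$$
\zeta=\zeta_0e^{i\theta-i\pi\xi_e},\qquad\tilde\zeta=\zeta_0e^{-i\theta-i\pi\xi_e},\qquad\xi_e\ge0 .
$$

If the tube cuts off two punctures, the integrand is periodic in $\xi_e$ up to a phase. The half-line is then summed to one period times $(1-e^{-i\pi p_J^2})^{-1}$. At most two such tubes occur together, so $\Delta^2$ cancels their poles. Tubes that cut off three or four punctures carry null or zero momentum. The integral converges there, and they remain Euclidean.

**Theorem 3.** *For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all large $\Lambda$ and all real momenta with components at most $\Lambda$,*

$$
|\Delta^2\mathcal A_1|\le C_\epsilon\exp\Big(\epsilon\Lambda^2-\frac{W(p^L)+W(p^R)}4\Big). \tag{3.5}
$$

*The same holds in ten noncompact dimensions.*

*Proof.* The contour is now noncompact and there are infinitely many sectors, so we need uniform estimates.

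*Geometry of the contour.* Let $\xi$ be the sum of the $\xi_e$ over the tubes in the loop, of which there are at most four. The part of $\Gamma$ between $\xi$ and $\xi+1$ is covered by $O((1+\xi)^3)$ images of finitely many cells under separate left and right Dehn twists. These twists are isometries. Each cell has finite volume, since at its Euclidean ends the metric is bounded by a multiple of the Poincaré metric of the punctured disc. This part of $\Gamma$ therefore has volume $O((1+\xi)^3)$. So does a slice of fixed $\xi$.

On $\Gamma$ we have

$$
\tau=-\tfrac12\xi+O(1),\qquad\tilde\tau=\tfrac12\xi+O(1),\qquad z_j,\tilde z_j=O(1+\xi).
$$

All imaginary parts are bounded, and $\operatorname{Im}\tau$ and $-\operatorname{Im}\tilde\tau$ are bounded away from zero. The only curves that can become short are those around three or four punctures.

These properties persist within any fixed distance of $\Gamma$. Indeed, a $K$-quasiconformal map between tori lifts to a map of the plane with $f(0)=0$ and $f(z+1)=f(z)+1$. Such maps form a compact family, so $\tau$ and the $z_j$ change by bounded amounts. Moreover, $\operatorname{Im}\tau$ and all hyperbolic lengths change by bounded factors.

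Three consequences follow in such a neighborhood. First, $\sigma=\tau-\tilde\tau$ has modulus comparable to $1+\xi$. Second, the coordinate volume form in (3.4) has bounded norm, by Cauchy's estimates. Third, $\ell_0=O(\Lambda)$ and $a_0=O(\Lambda^2)$ in (2.8). For $a_0$ this holds because the coefficient of $\log|\zeta|$ at a short curve is proportional to $p_J^2=0$.

*The sectors.* Resum $n$ into a second winding number $w'$. Each sector has a Gaussian prefactor proportional to $\sigma^{-5}$. With $e$ the unit vector along the circle, its stationary loop momenta are

$$
\ell^{L,R}=-\frac{Z-\tilde Z+R\big(\tfrac12w(\tau+\tilde\tau)-w'\big)e}{\sigma}\pm\tfrac12wR\,e .
$$

Their noncompact components are $O(\Lambda)$. Equations (2.8) and (2.9) therefore give, within any fixed distance of a point of $\Gamma$,

$$
cQ-C\Lambda^2\le\operatorname{Re}\mathcal E\le C(Q+\Lambda^2),\qquad Q=w^2+\frac{w'^2}{(1+\xi)^2}. \tag{3.6}
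$$

The positive constants depend on that distance and on $R$, but not on $\xi$, $\Lambda$ or the sector.

*The deformation.* Cut $\Gamma$ off at $\xi=\xi_1$. In each sector apply (3.1) to $h=\operatorname{Re}\mathcal E/\Lambda^2$. The cells of $\Gamma$ are glued by joint mapping classes, which permute the sectors, and by one-sided twists around pairs of punctures. Both kinds of map preserve the metric and $h$, so the flow respects the gluing.

By (3.6), $h$ is uniformly bounded below on $\Gamma$. Theorem 1 and (3.2) then give a flow time $\varrho(\epsilon)$, independent of $\Lambda$ and of the sector, after which $\operatorname{Re}\mathcal E\ge\mathcal E_*-\epsilon\Lambda^2$. Average this with the lower bound in (3.6), giving the latter a small weight. For some $c'=c'(\epsilon)>0$ we obtain

$$
\operatorname{Re}\mathcal E\ge\mathcal E_*-2\epsilon\Lambda^2+c'Q .
$$

Since $h$ is pluriharmonic and the metric has bounded geometry, (3.6) also bounds the Hessian of $h$ by $C(1+Q/\Lambda^2)$ along the flow. The flow therefore expands volumes by at most $\exp C'(1+Q/\Lambda^2)$. For large $\Lambda$ the factor $e^{-c'Q}$ dominates this, and the sum over $w,w'$ is $O(1+\xi)$. The deformed contour contributes at most

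$$
Ce^{-\mathcal E_*+2\epsilon\Lambda^2}\int_0^{\xi_1}(1+\xi)^{3-5+1}\,d\xi
=Ce^{-\mathcal E_*+2\epsilon\Lambda^2}\log(1+\xi_1).
$$

*The remainders.* The boundary $\xi=\xi_1$ sweeps out a cylinder during the flow. By (3.6) and the same counting, it contributes at most $e^{C\Lambda^2}\xi_1^{-1}$.

On the undeformed tail $\xi>\xi_1$ we do not resum. The prefactor is then $\sigma^{-9/2}$. The derivation of (2.9) still applies, with the compact loop momenta fixed and real, and it bounds the sum over $n,w$ by $e^{C\Lambda^2}$. The tail thus contributes at most $e^{C\Lambda^2}\xi_1^{-1/2}$.

Choose $\xi_1=e^{K\Lambda^2}$ with $K$ large. Both remainders are then negligible, and $\log(1+\xi_1)=O(\Lambda^2)$. Renaming $\epsilon$ gives (3.5). In ten noncompact dimensions the same argument applies with a single sector. ∎

In ten dimensions the exponent in (3.5) is $W/2$. This is the value predicted in [1] and seen numerically in [6].

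## 4. Kinematic consequences

### When the bound vanishes

By (2.1), $W=0$ exactly when all the moments $M_r$ vanish. Polynomials separate finitely many points. So $W=0$ exactly when, for each direction $\vec n$, the incoming and outgoing energies along $\vec n$ are equal. The condition $\mathcal E_*=0$ requires this for each chirality separately. The two chiralities can never cancel each other.

An observer in the noncompact space sees the velocity $\vec v_i$, which is the projection of both $\vec n_i^L$ and $\vec n_i^R$. Projection cannot increase $|M_r|$, so

$$
\mathcal E_*\ge\frac1\chi\sum_{r\ge2}\frac{\big|\sum_iE_i\,\vec v_i^{\otimes r}\big|^2}{r(r-1)} . \tag{4.1}
$$

Neither the torus nor the charges appear on the right.

For example, let the incoming strings move along one noncompact axis. Let one outgoing string have energy $E$ and transverse noncompact momentum $p_\perp$. In the component of the $r=2$ tensor along that transverse direction, all nonzero terms have the same sign. Hence

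$$
\mathcal E_*\ge\frac{p_\perp^4}{2\chi E^2}. \tag{4.2}
$$

No choice of windings removes the exponent when $p_\perp$ grows in proportion to the total energy.

### Mende's limit

The regime of [2] concerns four unexcited bosonic strings, with $(k_i^L)^2=(k_i^R)^2=2$. It requires

$$
|k_i^L\cdot k_j^L+k_i^R\cdot k_j^R|\le c\quad\text{for all }i\ne j, \tag{4.3}
$$

with $c$ fixed, while $S=s_R-s_L$, $T=t_R-t_L$ and $U=u_R-u_L$ all diverge. For real momenta, however, (4.3) implies

$$
\min(|S|,|T|,|U|)\le24+2c . \tag{4.4}
$$

To prove this, note that the compact parts of $k_i^L$ and $k_i^R$ have a common length $q_i$. The noncompact mass is given by $M_i^2=q_i^2-2$. Let $q_i\ge q_j$ be the two largest lengths. Charge conservation gives $q_i\le3q_j$. Put $x=k_i^L\cdot k_j^L$ and $y=k_i^R\cdot k_j^R$. One of $S,T,U$ equals $2(x-y)$.

If $q_j^2\le2$, then $|x-y|\le2q_iq_j\le12$. Otherwise both noncompact momenta are timelike. Let $\varsigma$ be the sign of the product of their energies. Then

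$$
\varsigma x,\ \varsigma y\ \le\ q_iq_j-M_iM_j\ \le\ q_iq_j-q_iq_j(1-2/q_j^2)\ \le\ 6 .
$$

Together with $|x+y|\le c$, this gives $|x-y|\le12+c$, and (4.4) follows.

The cancellation found in [2] is therefore a property of the analytically continued amplitude. It does not occur in a physical collision.

### A physical power law

Real momenta can nevertheless give a power law at fixed angle with $S,T,U$ all large. The criterion above shows how: send the left-movers forward and exchange the right-movers.

Take a square two-torus at the self-dual radius, with orthonormal axes $e_1,e_2$. For $q\in\sqrt2\,\mathbb Z$ the following (left; right) charges lie in the lattice:

$$
q(e_1;e_1)+q(-e_1;e_2)\ \longrightarrow\ q(e_1;e_2)+q(-e_1;e_1).
$$

All four unexcited states have $M^2=q^2-2$. Fix the noncompact center-of-mass momentum $\kappa$ and the scattering angle $\theta$. Then

$$
s=4(M^2+\kappa^2),\qquad t=-4\kappa^2\sin^2\tfrac\theta2,\qquad u=-4\kappa^2\cos^2\tfrac\theta2,
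$$

and the chiral invariants are

$$
(s_L,t_L,u_L)=(s,\ t,\ u-4q^2),\qquad(s_R,t_R,u_R)=(s-2q^2,\ t-2q^2,\ u).
$$

Thus $(S,T,U)=(-2,-2,4)\,q^2$.

The complex beta integral (see, e.g., [4]) gives

$$
|\mathcal A_0|=\pi\prod_{x=s,t,u}\left|\frac{\Gamma(-1-x_L/2)}{\Gamma(2+x_R/2)}\right| .
$$

Apply the reflection formula to the factors containing $s_L$, $t_L$ and $t_R$. The result is

$$
|\mathcal A_0|=\frac{\pi^2}{\big|\sin(2\pi\kappa^2)\,\Gamma(2+\frac t2)\,\Gamma(2+\frac u2)\big|}\;
\frac{\Gamma(3+\frac{s_L+t}2)}{\Gamma(2+\frac{s_L}2)}\;
\frac{\Gamma(3+\frac{s_R+u}2)}{\Gamma(2+\frac{s_R}2)} .
$$

As $q\to\infty$, the last two ratios behave as $(2q^2)^{1+t/2}$ and $(q^2)^{1+u/2}$. For generic $\kappa$ and $\theta$ we obtain

$$
|\mathcal A_0|\sim\text{const}\times s^{\,2-2\kappa^2}. \tag{4.5}
$$

The exponent is independent of the angle. Both $s_L$ and $s_R$ diverge, whereas the closed-string power-law regime of [5] holds them fixed. The energy resides in the masses, so there is no conflict with (4.2).

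## 5. Discussion

The suppression of hard string scattering has a geometric source. On the curve $P(z)\cdot P(w)=0$, the overlap of the two copies of the momentum current is fixed by the external momenta and equals $W$. That curve has degree at most $2G-2+N$. With only one time direction, these two facts force the worldsheet to have either a large action or a large stress tensor. In the second case the contour can be moved to raise the action.

Several questions remain open. Theorem 1 holds at every genus, but we have bounded the integrated amplitude only in the cases of Theorems 2 and 3. Higher genus, more compact dimensions, or more legs at one loop require better control of the measure along the Lorentzian tubes.

Our estimates on amplitudes are upper bounds. For $N>4$ the saddles that attain $\mathcal E_*$ in Section 2 have collinear momenta, and generic configurations may be suppressed more strongly. Likewise, for the amplitudes we have bounded, $\mathcal E_*=0$ is necessary for a power law, but we have not shown it to be sufficient in general.

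Finally, we have kept the oscillator levels and the genus fixed as the energy grows. Nothing here controls the sum over genera.

## References

1. D. J. Gross and P. F. Mende, Phys. Lett. B197 (1987) 129; Nucl. Phys. B303 (1988) 407.
2. P. F. Mende, *High energy string collisions in a compact space*, Phys. Lett. B326 (1994) 216, hep-th/9401126.
3. E. Witten, *Space-time and topological orbifolds*, Phys. Rev. Lett. 61 (1988) 670.
4. J.-C. Lee and Y. Yang, *Linear relations and their breakdown in high energy massive string scatterings in compact spaces*, Nucl. Phys. B784 (2007) 22, arXiv:0705.1872.
5. J.-C. Lee, T. Takimi and Y. Yang, *High-energy string scatterings of compactified open string*, arXiv:0805.3168.
6. M. M. Baccianti, L. Eberhardt and S. Mizera, *Precision asymptotics of string amplitudes*, arXiv:2601.09707.
7. L. Eberhardt and S. Mizera, *Summing up superstring scattering*, arXiv:2612.19003.
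8. L. Eberhardt and S. Mizera, *Lorentzian contours for tree-level string amplitudes*, SciPost Phys. 17 (2024) 078, arXiv:2403.07051. The compact contours go back to work of Mimachi and Yoshida cited there.
9. S. Weinberg, *Infrared photons and gravitons*, Phys. Rev. 140 (1965) B516.
10. D. B. Fairlie and D. E. Roberts, *Dual models without tachyons: a new approach*, Durham preprint (1972).
11. E. D'Hoker and D. H. Phong, Rev. Mod. Phys. 60 (1988) 917; R. Dijkgraaf, E. Verlinde and H. Verlinde, Commun. Math. Phys. 115 (1988) 649.
12. J. Fay, *Kernel functions, analytic torsion, and moduli spaces*, Mem. Amer. Math. Soc. 96 (1992), no. 464.
13. S.-K. Yeung, *Geometry of domains with the uniform squeezing property*, Adv. Math. 221 (2009) 547. We combine this with Royden's theorem that the Teichmüller and Kobayashi metrics coincide.
14. H. Kawai, D. C. Lewellen and S.-H. H. Tye, Nucl. Phys. B269 (1986) 1; J. Gomis, Z. Yan and M. Yu, *KLT factorization of winding string amplitudes*, arXiv:2103.05013.
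15. E. Witten, *The Feynman $i\varepsilon$ in string theory*, JHEP 04 (2015) 055, arXiv:1307.5124.
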